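# Explicit Optimal Designs for Non-Adaptive Probabilistic Group Testing in General Sparsity Regimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The number of non-adaptive group tests needed to find $k$ random defectives among $n$ items is known up to a factor $1+o(1)$. The designs known to attain it at all sparsity levels are random, and efficient decoding in the sparser regimes has relied on spatial coupling. We show that the same threshold is attained, for every scaling of $k$ with $n$, by a deterministic design whose columns can each be computed in time polylogarithmic in $n$. The decoding time is nearly linear in $n$ and polynomial in $k\log n$. The main construction replaces each row of the Kautz–Singleton matrix by a design of constant size. Under symmetric noise, the same construction attains the threshold previously established for random designs.

## 1 Introduction

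In group testing, introduced by Dorfman [7], an unknown set $S\subseteq\{0,\dots,n-1\}$ of defective items must be found using pooled tests. A test is positive when its pool meets $S$, and negative otherwise. We study non-adaptive testing, in which a *design* of $T$ pools is fixed in advance and a decoder computes an estimate $\widehat S$ from the outcomes. The goal is to have $\mathbb P[\widehat S\ne S]\to0$ as $n\to\infty$. See [1] for a survey.

We use the two standard models, both indexed by an integer $1\le k\le n/2$, and we write $p=k/n$.

- Under the *combinatorial prior*, $S$ is uniform among the sets of size $k$.
- Under the *i.i.d. prior*, the items are defective independently with probability $p$, and we assume that $k\to\infty$.

We call a family of designs *explicit* if a deterministic algorithm, given $n$, $k$ and an item, lists the tests containing that item in time $(\log n)^{O(1)}$. Such a design never needs to be sampled or stored. As in channel coding, once random constructions have identified the fundamental limit, the next question is whether explicit ones reach it. We show that they do.

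## 2 Existing Results and Contributions

### 2.1 Main Existing and New Results

Define
$$T^*(n,k)=\max\Big\{k\log_2\frac nk,\ \frac{k\log_2k}{\ln2}\Big\}.$$
The following is known.

- **The threshold.** Coja-Oghlan, Gebhard, Hahn-Klimroth and Loick [5] proved that $T^*$ is the optimal number of tests for $k=n^\theta$ with $\theta\in(0,1)$. Bay, Price and Scarlett [3, Thm. 2.1 and Cor. 2.1] completed the picture. Under either prior and for any $\epsilon>0$, the success probability can be made to tend to one with $\min\{(1+\epsilon)T^*,n\}$ tests, and it tends to zero with fewer than $(1-\epsilon)\min\{T^*,n\}$ tests.
- **Efficient decoding.** For $\theta\ge1/2$, the Definite Defectives algorithm attains $T^*$ on a random design [12]. For smaller $\theta$, the threshold is attained in [5] by a spatially coupled random design.
- **Explicit designs.** Mazumdar [15] gave deterministic designs with $O(k\log^2n/\log k)$ tests. Inan, Kairouz, Wootters and Özgür [10] showed that the Reed–Solomon design of Kautz and Singleton [14] needs only $O(k\log n)$ tests when $k=\Omega(\log^2n)$. Tran and Scarlett [20] recently improved the constants for that design.

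To our knowledge, no explicit design was known to attain the counting bound $k\log_2\frac nk$ for any $\theta>0$. Our main result attains the optimal threshold in all regimes.

**Theorem 2.1.** *Fix $\epsilon>0$. Under either prior, and for any scaling of $k$ with $n$, there are an explicit design and a deterministic decoder such that:*

- *the number of tests is at most $\min\{(1+\epsilon)T^*(n,k),\,n\}$ for large $n$;*
- *the success probability tends to one;*
- *the decoding time is at most $n(\log n)^{O(1)}$, and also at most $(k\log n)^{O(1)}$.*

*The implied constants depend only on $\epsilon$.*

By the lower bound of [3], no design, random or deterministic, uses asymptotically fewer tests.

Now suppose that each outcome is flipped independently with probability $\rho\in(0,\frac12)$. Let $I(\nu)$ be the mutual information, in nats, across this channel when its input is zero with probability $e^{-\nu}$. For $\sigma\in(0,1)$, set
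$$B_\sigma=1-\rho^\sigma(1-\rho)^{1-\sigma}-\rho^{1-\sigma}(1-\rho)^\sigma,\qquad C(\nu,\sigma)=-\nu\ln(1-e^{-\nu}B_\sigma),$$
and define
$$T^*_\rho(n,k)=\inf_{\nu>0,\ \sigma\in(0,1)}\max\Big\{\frac{k\ln(n/k)}{I(\nu)},\ \frac{k\ln(k^{1-\sigma}n^\sigma)}{C(\nu,\sigma)}\Big\}.\tag{2.1}$$

**Theorem 2.2.** *Fix $\rho\in(0,\frac12)$, $\theta\in(0,1)$ and $\epsilon>0$, and let $k=\Theta(n^\theta)$. Under either prior, there is an explicit design with at most $(1+\epsilon)T^*_\rho$ noisy tests from which $S$ is recovered with probability tending to one, in time $n(\log n)^{O(1)}$.*

The exact threshold of the random constant-column design under this noise was found in [4, 6], and it was attained efficiently in [6] by spatial coupling. We verify in Appendix A that $T^*_\rho$ is asymptotically no larger than that threshold.

**Idea of the construction.** A Kautz–Singleton matrix splits the items into buckets in $\Theta(\log n)$ different ways. We make the buckets large enough to hold about $\kappa$ defectives each, and we give each item one of $2^\ell$ colors. A small inner design then determines, approximately, which colors are defective in each bucket. The constants are chosen so that
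$$\log\kappa\ll\ell\ll\kappa .$$
The first inequality ensures that almost no information is lost when each item is classified separately from the resulting lists of colors. This gives the first term of $T^*$. The second inequality makes overloaded buckets so rare that a defective is hidden by others no more often, at the exponential scale, than in the best random design. This gives the second term, using the same tests.

**Limitations.** The results are asymptotic. The constants grow extremely quickly as $\epsilon\to0$, and we make no claim about practical problem sizes. We do not show that the unmodified Kautz–Singleton design attains $T^*$, and we prove no lower bound for noisy tests.

### 2.2 Further Existing Results

Several ingredients come from earlier work. Concatenation with an inner code decoded by brute force is due to Forney [8], and letting the inner code run through an ensemble is due to Justesen [13]. Concatenation is also standard in zero-error group testing [11, 14, 17], where the number of tests is quadratic in $k$.

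Decoding a bounded number of users per slot appears in random access coding [16]. The first bound in Lemma 3.1 is a form of the partial recovery theorem of Scarlett and Cevher [18], and the last step of our decoder follows the clean-up phase of [5]. Section 3.2 cuts an item's name into pieces and reassembles them using short identifiers, an idea used in [2, 9].

## 3 Proofs of Explicit Upper Bounds

If $(1+\epsilon)T^*\ge n$, we test the items individually. This covers all $k>n/\ln n$ for large $n$, so we assume that $k\le n/\ln n$. Fix $\eta\in(0,\frac1{10}]$. We first handle polynomially large $k$, and then reduce the remaining regimes to that case or to a very small instance.

### 3.1 Proof of Theorem 2.1 for $k\ge n^{\Omega(1)}$

**Proposition 3.1.** *Fix $\theta_0>0$ and suppose that $n^{\theta_0}\le k\le n/\ln n$. There is an explicit design with at most $(1+9\eta)T^*$ tests, and a decoder running in time $n(\log n)^{O(1)}$, whose success probability tends to one under both priors.*

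**The inner designs.** Let $r$ be a large perfect square, and set
$$\ell=\sqrt r,\qquad M=2^\ell,\qquad \kappa=r\ln2,\qquad t=\lceil(1+\eta)\kappa\ell\rceil,\qquad \pi=1-e^{-\kappa/M}.$$
The *colors* are $0,\dots,M-1$.

Let $\Omega$ be the finite set of all pairs $\omega$ consisting of a $t\times M$ array with entries in $\{1,\dots,r\}$ and an ordering of the colors. Color $c$ *covers* row $j$ if entry $(j,c)$ of the array equals $1$. A set of colors covers a row if one of its members does. Thus, for uniform $\omega$, each color covers each row independently with probability $1/r$.

For a set $Z$ of colors, consider the sets of size at most $\kappa+r^{7/8}$ that cover exactly the same rows as $Z$. Let $\Lambda(\omega,Z)$ be the lexicographically first of them under the ordering in $\omega$, or $\emptyset$ if there is none. This list depends on $Z$ only through the covered rows.

Let $Z$ contain each color independently with probability $\pi$, and define
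$$\begin{aligned}
\alpha_c(\omega)&=\mathbb P_Z\big[c\notin\Lambda(\omega,Z\cup\{c\})\big],\\
\beta_c(\omega)&=\mathbb P_Z\big[c\in\Lambda(\omega,Z)\big],\\
\mu_c(\omega)&=\mathbb P_Z\big[Z\text{ covers every row that }c\text{ covers}\big].
\end{aligned}$$
Note that $\mu_c(\omega)\ge\pi$.

**Lemma 3.1.** *If $r$ is large enough and $\omega$ is uniform on $\Omega$, then for every color $c$,*
$$\mathbb E\,\alpha_c\le\frac\eta4,\qquad \mathbb E\,\beta_c\le\frac{2\kappa}M,\qquad \mathbb E\log_2\mu_c\le-(1-\eta)\ell\ln2 .$$

*Proof.* Asymptotic notation in this proof refers to $r\to\infty$. The joint law of $Z$ and $\Lambda(\omega,Z)$ is invariant under permutations of the colors. Since $|\Lambda|\le2\kappa$, the second bound follows. We also have $\mathbb E|Z|=\kappa-o(1)$, so the Chernoff bound gives
$$\mathbb P\big[\,\big||Z|-\kappa\big|>r^{7/8}\big]\le e^{-c_0r^{3/4}}\tag{3.1}$$
for some constant $c_0>0$.

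For the first bound, fix $\gamma>0$ and a set $Z$ with $\big||Z|-\kappa\big|\le r^{7/8}$. For $U\subseteq Z$, the number of rows not covered by $U$ is binomial with mean $(2^{-|U|/\kappa}+o(1))t$. By Hoeffding's inequality, it deviates from its mean by more than $t\ell^{-1/4}$ with probability at most $2e^{-2\kappa\sqrt\ell}$. There are at most $2^{2\kappa}$ choices of $U$, so with probability $1-o(1)$ no such deviation occurs. Condition on columns of $Z$ having this property.

Consider a candidate list $U\cup J$, where $U\subseteq Z$, $J\cap Z=\emptyset$, and $|Z\setminus U|=z\kappa$ with $\gamma\le z\le1+o(1)$. The size limit gives $|J|\le(z+o(1))\kappa$. Let $a$ count the rows not covered by $Z$, and let $b$ count the rows covered by $Z$ but not by $U$. Then
$$a=\big(\tfrac12+o(1)\big)t,\qquad a+b=(2^{z-1}+o(1))t .$$

The set $J$ covers the rows independently, each with some probability $u$. Hence the candidate covers the same rows as $Z$ with probability
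$$(1-u)^au^b\le2^{-(a+b)H_2(a/(a+b))}\le2^{-4ab/(a+b)},$$
where $H_2$ is the binary entropy in bits and we used $H_2(v)\ge4v(1-v)$. Moreover,
$$\frac{4ab}{a+b}=\big(2(1-2^{-z})+o(1)\big)t\ge(z-o(1))t,$$
because $2(1-2^{-z})$ is concave and equals $z$ at $z=0$ and $z=1$.

For each $U$ there are at most $2^{(z+o(1))\kappa\ell}$ choices of $J$. The probability that any such candidate matches is therefore at most $2^{2\kappa}2^{-(\eta\gamma-o(1))\kappa\ell}=o(1)$. Since $Z$ itself matches, we have $|Z\setminus\Lambda|<\gamma\kappa$ with probability $1-o(1)$. As $\gamma$ is arbitrary and $\mathbb E|Z|^2=O(\kappa^2)$, it follows that $\mathbb E|Z\setminus\Lambda|=o(\kappa)$. By symmetry,
$$\mathbb E\,\alpha_c=\frac{\mathbb E|Z\setminus\Lambda|}{M\pi}=o(1).$$

For the third bound, condition on column $c$, and suppose that it covers $w$ rows. Treating separately the event $c\in Z$ and the event in (3.1), we get
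$$\mathbb E[\mu_c\mid\text{column }c]\le\pi+e^{-c_0r^{3/4}}+\big(\tfrac12+o(1)\big)^w.\tag{3.2}$$
The variable $w$ is binomial with mean at least $(1+\eta)\ell\ln2$, so $w\ge\ell\ln2$ with probability $1-o(1)$. In that case, (3.2) is at most $2^{-(1-o(1))\ell\ln2}$, since $\pi\le\kappa2^{-\ell}$. Otherwise we use $\mu_c\le1$. Jensen's inequality, applied conditionally on column $c$, completes the proof. ∎

From now on, $r$ is a constant large enough that Lemma 3.1 holds, $t\le(1+2\eta)\kappa\ell$, and
$$\log_2(8\kappa)\le\eta\ell/2.\tag{3.3}$$
Asymptotic notation again refers to $n\to\infty$.

**The full design.** Let $\tau=T^*/k$, so that $\tau=\Theta(\log n)$. Choose a multiple $L$ of $|\Omega|$ with
$$\frac{\tau}{1-3\eta}\le L\ell\le\frac{\tau}{1-3\eta}+O(1).$$
In particular,
$$(1-2\eta)L\ell\ge(1+\eta)\tau.\tag{3.4}$$
Let $\omega_1,\dots,\omega_L$ run cyclically through $\Omega$.

We also need an integer $q=(1+o(1))k/\kappa$ whose prime factors all exceed $L$. To find one in polylogarithmic time, let $P$ be the first prime above $L$, and choose $j$ with $P\le k/(\kappa P^j)<P^2$. Let $P'$ be the first prime above $k/(\kappa P^j)$, and set $q=P^jP'$. The prime number theorem gives the required accuracy, and it suffices to compute $k/\kappa$ up to a factor $1+o(1)$.

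Set $m=\lceil\log_qn\rceil$, which is $O(1)$.

> **Procedure 3.1: Design.**
>
> 1. Write item $x$ in base $q$ as $x=\sum_{i<m}x_iq^i$. Set $f_x(s)=\sum_{i<m}x_is^i\bmod q$, and give $x$ the color $c(x)=\lfloor x/q\rfloor\bmod M$.
> 2. For each *layer* $s\in\{1,\dots,L\}$ and each $v\in\mathbb Z_q$, form the *bucket* $\{x:f_x(s)=v\}$.
> 3. Perform $t$ tests on each bucket of layer $s$. The $j$-th test contains the items of the bucket whose color covers row $j$ in $\omega_s$.

This design is explicit, and its number of tests is
$$Lqt\le(1+o(1))\frac{1+2\eta}{1-3\eta}\,T^*\le(1+9\eta)T^*.$$
If $Z$ is the set of colors of the defectives in a bucket of layer $s$, then the outcomes of that bucket determine $\Lambda(\omega_s,Z)$.

> **Procedure 3.2: Decoder.**
>
> 1. Compute the list $\Lambda$ of every bucket.
> 2. Let $S_1$ consist of the items whose color is in the list of their bucket in at least $(1-\eta)L$ layers.
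> 3. Call a layer *revealing* for $x$ if it has a positive test that contains $x$ and no member of $S_1\setminus\{x\}$.
> 4. Output the items having more than $\sqrt L$ revealing layers.

Step 1 takes constant time per bucket. Step 3 only requires the number of members of $S_1$ in each test. The total time is thus $n(\log n)^{O(1)}$.

**Near-independence of buckets.** The design has no randomness, so all of the independence in the analysis must come from $S$. We work under the i.i.d. prior until the final step of the proof.

**Lemma 3.2.** *The design has the following properties.*

1. *Each bucket contains $n/(qM)+O(1)$ items of each color.*
2. *Two distinct items share fewer than $m$ buckets.*
3. *Fix a constant $K$, and call any $K$ distinct items "anchors". Let $V$ be the set of other items that lie in at least two distinct buckets containing anchors. Then $p|V|=o(L)$, uniformly in the anchors.*

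*Proof.* Each run of $q$ items with the same value of $\lfloor x/q\rfloor$ has a single color, and puts one item in each bucket of each layer. This proves the first claim.

Differences of distinct layer indices are units modulo $q$, so Vandermonde matrices on these indices are invertible over $\mathbb Z_q$. Hence any $m$ values of $f_x$ determine $x$, which proves the second claim.

For the same reason, $\lfloor x/q^2\rfloor$ and two values of $f_x$ determine $x$. Two distinct buckets therefore share at most $n/q^2+1$ items. If $k\le n/(\ln n)^2$, this gives
$$p|V|\le K^2L^2\Big(\frac k{q^2}+\frac kn\Big)=O(1).$$

Suppose instead that $k>n/(\ln n)^2$. Then $m=2$, and every item has $x_1=O(\log^2n)$. An item $x\in V$ shares at most one bucket with each anchor, so it meets distinct anchors $y,y'$ in distinct layers $s,s'$. Subtracting the two resulting congruences gives
$$(x_1-y_1)(s-s')\equiv f_y(s')-f_{y'}(s')\pmod q.$$
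The left side is a non-zero integer, since $x_1=y_1$ would force $x=y$. Its absolute value is $O(\log^3n)<q/2$, so it is determined by $(y,y',s')$.

An integer $N$ has $|N|^{o(1)}$ divisors. There are thus $(\log n)^{o(1)}$ possibilities for $(x_1,s)$, and each of them determines $x$. Hence $|V|\le K^2L(\log n)^{o(1)}$, and the claim follows from $p\le1/\ln n$. ∎

For an item $y$ and a layer $s$, let $Z_{y,s}$ be the set of colors of the defectives other than $y$ in the bucket of $y$.

**Lemma 3.3.** *Fix constants $K$ and $\xi>0$, and condition on the statuses of $K$ anchors. The sets $Z_{y,s}$, indexed by anchors and layers, can be coupled with independent copies $\widetilde Z_{y,s}$ of $Z$ so that, with probability $1-n^{-\omega(1)}$, they differ for at most $\xi L$ pairs $(y,s)$. The bound is uniform in the anchors and their statuses.*

*Proof.* Call $(y,s)$ *clean* if the bucket of $y$ in layer $s$ contains no other anchor. At most $K^2m$ pairs are not clean, and for these we draw $\widetilde Z_{y,s}$ independently of everything else.

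Distinct clean pairs have distinct buckets, and these overlap only in $V$. For each clean pair, replace the status of every item of $V$ in its bucket by a new independent $\mathrm{Bernoulli}(p)$ variable. The resulting color sets are independent.

In each of these sets, the colors appear independently. By Lemma 3.2, each color appears with probability
$$1-(1-p)^{n/(qM)+O(1)}=\pi+o(1).$$
Since $M$ is constant, we can couple these sets independently to exact copies of $Z$, with each coupling failing with probability $o(1)$.

Apart from the pairs that are not clean, a discrepancy has one of three causes:

- a defective item of $V$, which affects at most $Km$ pairs;
- one of the at most $Km|V|$ new variables being equal to one;
- a failed coupling.

By Lemma 3.2, the number of occurrences of each cause is a sum of independent indicators with mean $\lambda=o(L)$. For any fixed $\xi'>0$, such a sum exceeds $\xi'L$ with probability at most $(e\lambda/(\xi'L))^{\xi'L}$. This is $n^{-\omega(1)}$ because $L=\Theta(\log n)$. ∎

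**Analysis of the decoder.** Call an item *misclassified* if it belongs to exactly one of $S$ and $S_1$.

**Lemma 3.4.** *There is a constant $c_1>0$ such that, for every fixed $K$, any $K$ distinct items are all misclassified with probability at most $(2pn^{-c_1})^K+n^{-\omega(1)}$.*

*Proof.* Take these items as anchors, condition on their statuses, and apply Lemma 3.3 with $\xi=\eta/2$. Suppose that there are at most $\xi L$ discrepancies. Since $|\Omega|$ divides $L$, averages over the layers equal the expectations in Lemma 3.1.

If a defective anchor $y$ is misclassified, then $c(y)\notin\Lambda(\omega_s,\widetilde Z_{y,s}\cup\{c(y)\})$ for at least $\eta L/2$ layers. These events are independent, and their expected number is at most $\eta L/4$. By Hoeffding's inequality, the probability is at most $e^{-\eta^2L/8}$.

If a non-defective anchor $y$ is misclassified, then $c(y)\in\Lambda(\omega_s,\widetilde Z_{y,s})$ for at least $L'=\lceil(1-3\eta/2)L\rceil$ layers. By a union bound over sets of $L'$ layers and the AM–GM inequality, the probability is at most
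$$2^L\Big(\frac1{L'}\sum_{s}\beta_{c(y)}(\omega_s)\Big)^{L'}\le2^L\Big(\frac{4\kappa}M\Big)^{L'}\le2^{-(1-2\eta)L\ell}\le p\,2^{-\eta\tau}.$$
Here we used (3.3), (3.4) and $\tau\ge\log_2(n/k)$.

Choose $c_1$ so that $e^{-\eta^2L/8}$ and $2^{-\eta\tau}$ are both at most $n^{-c_1}$. The events above are independent across anchors. Averaging over the statuses proves the lemma. ∎

Following the terminology used in [3], we say that $x$ is *disguised* in a layer if each of its tests in that layer contains another defective.

**Lemma 3.5.** *Conditioned on $x$ being defective, the probability that $x$ is disguised in at least $L-2\sqrt L$ layers is at most $k^{-1-\eta}+n^{-\omega(1)}$.*

*Proof.* Choose $\xi\in(0,\frac12)$ such that $H_2(\xi)+\xi\log_2(1/\pi)\le\eta\ell\ln2$. Apply Lemma 3.3 with the single anchor $x$ and tolerance $\xi/2$.

Outside an event of probability $n^{-\omega(1)}$, the event in the lemma requires $\widetilde Z_{x,s}$ to cover all rows of $c(x)$ in all but at most $\xi L$ layers. We take a union bound over the exceptional layers and use $\mu_c\ge\pi$. The probability is at most
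$$2^{H_2(\xi)L}\,\pi^{-\xi L}\prod_{s=1}^L\mu_{c(x)}(\omega_s)\le2^{-(1-2\eta)L\ell\ln2}\le k^{-1-\eta}.$$
The first inequality uses Lemma 3.1, and the second uses (3.4) and $\tau\ln2\ge\log_2k$. ∎

*Proof of Proposition 3.1.* Call two distinct items *neighbors* if they share a bucket. Each item has $O(Ln/q)=O(L/p)$ neighbors. Set $K=\lceil2/c_1\rceil$. By Lemma 3.4, the probability that some item has $K$ misclassified neighbors is at most
$$n\cdot O(L/p)^K\big((2pn^{-c_1})^K+n^{-\omega(1)}\big)=o(1).$$
By Lemma 3.5, the probability that some defective is disguised in at least $L-2\sqrt L$ layers is at most $k^{-\eta}+o(1)$.

Suppose that neither event occurs. For each $x$, call a layer *spoiled* if the bucket of $x$ contains a misclassified item other than $x$. By Lemma 3.2, at most $Km<\sqrt L$ layers are spoiled.

- If $x$ is not defective, the positive test in a revealing layer contains a defective outside $S_1$. Every revealing layer is then spoiled, so $x$ is not output.
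- If $x$ is defective, every unspoiled layer in which $x$ is not disguised is revealing. There are more than $\sqrt L$ such layers, so $x$ is output.

This proves the proposition for the i.i.d. prior.

For the combinatorial prior, observe that each event in the two union bounds depends only on $S\cap W$, where $W$ is a union of at most $KL$ buckets. We have $|W|=O(Ln/k)=o(n)$. Conditioning the i.i.d. prior on $|S|=k$ multiplies the probability of such an event by at most
$$\frac{\max_j\mathbb P[\mathrm{Bin}(n-|W|,p)=j]}{\mathbb P[\mathrm{Bin}(n,p)=k]}=O(1),$$
since both probabilities are $\Theta(k^{-1/2})$. The two union bounds therefore still tend to zero. ∎

### 3.2 Proof of Theorem 2.1 for Smaller $k$

Set $A=\lceil1/\eta\rceil$ and $\theta_0=\eta/(4A+12)$. Given $n$ and $k$, define
$$b=\lceil\log_2(2k\log_2n)\rceil,\qquad n'=2^{(A+2)b}.$$
The next lemma holds for either prior, with the same $k$ in both instances.

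**Lemma 3.6.** *Suppose that $k\le n^{\theta_0}$, and that a design for $(n',k)$ has at most $\gamma k\log_2n'$ tests and vanishing error probability. Then there is a design for $(n,k)$ with at most $(1+6\eta)\gamma k\log_2n$ tests and vanishing error probability.*

*Computing a column, or decoding, takes $O(\log n)$ calls to the corresponding procedure for the smaller design. The additional time is $(\log n)^{O(1)}$ for a column and $n'(\log n)^{O(1)}$ for decoding.*

*Proof.* Let $\mathbb F$ be the field with $2^{Ab}$ elements, which can be constructed deterministically in time $b^{O(1)}$ [19]. Set
$$h=\Big\lceil\frac{\log_2n}{Ab}\Big\rceil,\qquad e_0=\lceil\eta h\rceil,\qquad R=h+2e_0,$$
and fix distinct points $z_1,\dots,z_R\in\mathbb F$.

The lowest $2b$ bits of an item $x$ form its *tag*. Its remaining bits form the coefficients of a polynomial $g_x$ over $\mathbb F$ of degree less than $h$, starting with the constant term. We take $R$ copies of the smaller design. In copy $i$, item $x$ uses the column whose *label* is $(\mathrm{tag}(x),g_x(z_i))$.

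Since $R\le(1+2\eta)\frac{\log_2n}{Ab}+4$ and $b\le(\theta_0+o(1))\log_2n$, the number of tests is at most
$$\gamma k\big((1+2\eta)(1+2/A)\log_2n+4(A+2)b\big)\le(1+6\eta)\gamma k\log_2n .$$

Fix a copy. Every complete run of $n'$ items with the same value of $\lfloor x/n'\rfloor$ is mapped bijectively onto the labels. We claim that the set of labels of the defectives has total variation distance $O(kn'/n+k^2/n')=o(1)$ from the prior for $(n',k)$.

- Under the i.i.d. prior, the labels are occupied independently, each with probability $k/n'+O(k/n+(k/n')^2)$.
- Under the combinatorial prior, we may replace $S$ by $k$ independent uniform items at a cost of $O(k^2/n)$. Each of their labels is within $n'/n$ of uniform, and $k$ uniform labels are distinct with probability $1-O(k^2/n')$.

Each copy is therefore decoded correctly with probability $1-o(1)$. By Markov's inequality, at most $e_0$ copies fail, with probability $1-o(1)$. Also, the expected number of pairs of defectives with equal tags is at most $k^22^{-2b}=o(1)$.

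Suppose that at most $e_0$ copies fail and that the tags of the defectives are distinct. These tags are then exactly the ones reported by more than half of the copies. For each of them, the reported symbols form a Reed–Solomon codeword with at most $e_0$ errors, where we fill in missing or ambiguous symbols arbitrarily. The code has distance $2e_0+1$, so standard decoding recovers the item. ∎

To finish the proof, set $n_0=n$ and $n_{i+1}=(n_i)'$. Stop at the first $i$ with $k\ge n_i^{\theta_0}$, or at $i=3$ if this has not happened earlier. Each $n_i$ tends to infinity.

If we stop at $i=0$, Proposition 3.1 applies directly. If we stop at some $i\ge1$, then $n_i\ge k^{A+2}$, and hence $T^*(n_i,k)\le k\log_2n_i$. There are two cases.

- If $k\ge n_i^{\theta_0}$, we use Proposition 3.1 for $(n_i,k)$.
- Otherwise $i=3$. For $j\le2$ we must have $k<\log_2n_j$, since the reverse inequality would give $n_{j+1}\le k^{3(A+2)}$ and hence $k\ge n_{j+1}^{\theta_0}$. It follows that $n_3=(\log\log\log n)^{O(1)}$. We find the best design and decoder for $(n_3,k)$ with $\lfloor(1+\eta)k\log_2n_3\rfloor$ tests by exhaustive search over designs, using maximum a posteriori decoding. This takes time $2^{n_3^{O(1)}}=o(\log n)$. The error probability vanishes by the upper bound of [3] stated in Section 2.1.

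At most three applications of Lemma 3.6 now give an explicit design for $(n,k)$ with
$$T\le(1+9\eta)(1+6\eta)^3k\log_2n\le\frac{(1+9\eta)(1+6\eta)^3}{1-\theta_0}\,T^*.$$
This is at most $(1+\epsilon)T^*$ for small enough $\eta$.

If $k\ge n^{\theta_0}$, the decoding time is $n(\log n)^{O(1)}$, and $n\le k^{1/\theta_0}$. Otherwise it is $n_1(\log n)^{O(1)}$, where $n_1\le n$ and $n_1=(k\log n)^{O(1)}$. Individual testing is used only when $n=O(k\log n)$. Both time bounds thus hold in all cases, and Theorem 2.1 follows. ∎

## 4 Conclusion

We have shown that the optimal number of tests in non-adaptive probabilistic group testing can be attained without randomness and without spatial coupling, in every sparsity regime. The main remaining challenge is quantitative: it would be useful to have explicit inner designs whose size and decoding time grow moderately with $1/\epsilon$. It would also be interesting to decide whether the unmodified Kautz–Singleton design attains $T^*$ under optimal decoding.

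## Appendix A: Proof of the Noisy Upper Bound

We give the changes to Section 3.1 needed for Theorem 2.2.

**Choice of parameters.** The infimum in (2.1) may be restricted to $\nu\in[\ln2,1]$. Indeed, $I$ increases up to $\ln2$ and decreases afterwards. The sign of $\partial C/\partial\nu$ is that of $\phi(B_\sigma e^{-\nu})-\nu$, where
$$\phi(z)=-\frac{(1-z)\ln(1-z)}z.$$
The function $\phi$ is decreasing, is at most $1$, and satisfies $\phi(z)\ge-\ln z$ for $z\ge\frac12$. Hence $C$ is non-decreasing for $\nu\le\ln2$ and non-increasing for $\nu\ge1$.

For $\nu\in[\ln2,1]$, we have
$$C(\nu,\sigma)\le-B_\sigma\,\nu\ln(1-e^{-\nu})\le(\ln2)^2B_{1/2}\le\frac2e\,I(\ln2)\le I(\nu).\tag{A.1}$$
The four steps use, in order:

1. convexity of $C$ in $B_\sigma$;
2. the bounds $B_\sigma\le B_{1/2}$ and $-\nu\ln(1-e^{-\nu})\le(\ln2)^2$;
3. the bounds $H_2(\rho)\le2\sqrt{\rho(1-\rho)}$ and $\ln2<2/e$;
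4. concavity of mutual information in the input distribution.

Since $k=\Theta(n^\theta)$, we can fix $\nu\in[\ln2,1]$ and $\sigma$ so that the maximum in (2.1), denoted by $T_0$, is at most $(1+\eta)T^*_\rho$ for large $n$. Write $I=I(\nu)$ and $C=C(\nu,\sigma)$. Use Procedure 3.1 with
$$\kappa=r\nu,\qquad t=\Big\lceil\frac{(1+\eta)\kappa\ln M}{I}\Big\rceil,\qquad \tau=\frac{I\,T_0}{k\ln2}.$$
As before, $\tau\ge\log_2(n/k)$, $\tau=\Theta(\log n)$, and $T\le(1+9\eta)T_0$.

**The inner lists.** For sets of colors $U\subseteq Z'$, record three bits for each row: whether $U$ covers it, whether $Z'$ covers it, and its noisy outcome. Call $Z'$ *plausible* if $\big||Z'|-\kappa\big|\le r^{7/8}$ and, for every $U\subseteq Z'$, the frequency of each triple is within $\ell^{-1/4}$ of the probability it would have if $Z'$ were the true set and $\omega$ were uniform. Let $\Lambda$ be the first plausible set, or $\emptyset$ if there is none.

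The probabilities $\alpha_c$ and $\beta_c$ now include the noise, and the bound on $\mathbb E\,\beta_c$ is unchanged. By the Hoeffding estimate in Lemma 3.1, the true set $Z$ is plausible with probability $1-o(1)$ as $r\to\infty$.

Consider a candidate $U\cup J$ of admissible size with $|Z\setminus U|=z\kappa$, as in that lemma. Then $|J|=(z+o(1))\kappa$. Condition on the columns of $Z$ and on the outcomes. On the $(e^{-(1-z)\nu}+o(1))t$ rows not covered by $U$, the indicators of coverage by $J$ are i.i.d. Plausibility requires their empirical mutual information with the outcomes to be $I(z\nu)+o(1)$. By the method of types, this has probability at most
$$\exp\big(-(e^{-(1-z)\nu}I(z\nu)-o(1))\,t\big).$$

We claim that $e^{-(1-z)\nu}I(z\nu)\ge zI(\nu)$ for $z\in[0,1]$. By continuity, it suffices to take $z=j/N$. Let $X_1,\dots,X_N$ be independent bits, each zero with probability $e^{-\nu/N}$, and let $Y$ be their noisy OR. The terms
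$$I(X_i;Y\mid X_{<i})=H(X_i)-H(X_i\mid Y,X_{<i})$$
are non-decreasing in $i$, by symmetry and because conditioning reduces entropy. They sum to $I(\nu)$, and the last $j$ of them sum to $e^{-(1-z)\nu}I(z\nu)$. This proves the claim.

Each candidate is thus plausible with probability at most $M^{-(1+\eta)(z-o(1))\kappa}$. The union bound in Lemma 3.1 again gives $\mathbb E\,\alpha_c\le\eta/4$.

Redefine $\mu_c(\omega)=\mathbb E_Z(1-B_\sigma)^u$, where $u$ counts the rows covered by $c$ but not by $Z$. The last term of (3.2) becomes $(1-e^{-\nu}B_\sigma+o(1))^w$, and $w\ge\nu\ln M/I$ with probability $1-o(1)$. Since $\pi=M^{-1+o(1)}$ and $C\le I$ by (A.1), we obtain for large $r$ that
$$\mathbb E\ln\mu_c\le-(1-\eta)\frac CI\ln M.\tag{A.2}$$

**The decoder.** Compute $S_1$ as before. Distinct buckets have independent noise, so Lemmas 3.3 and 3.4 still hold, with new noise drawn for the pairs that are not clean. Hence, with probability $1-o(1)$, every item has $O(1)$ spoiled layers.

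Consider the tests that contain $x$ and no member of $S_1\setminus\{x\}$. The *score* of $x$ is $\ln\frac{1-\rho}\rho$ times the difference between the numbers of positive and negative outcomes among these tests. We output the items whose score is at least $\ln(n/k)$.

Replacing $S_1$ by $S$ changes each score by $O(1)$. Passing to the independent sets of Lemma 3.3 changes it by a further $O(\xi L)$, outside an event of probability $n^{-\omega(1)}$. The resulting score $\Gamma$ satisfies
$$\mathbb E[e^{-\sigma\Gamma}\mid x\in S]=\mathbb E[e^{(1-\sigma)\Gamma}\mid x\notin S]=\prod_s\mu_{c(x)}(\omega_s),$$
since each test containing no other defective contributes a factor $1-B_\sigma$.

By (A.2) and the choice of $L$, this product is at most $(k^{1-\sigma}n^\sigma)^{-(1-\eta)/(1-3\eta)}$. Markov's inequality and a union bound over the items bound the error probability by
$$2e^{O(\xi L)}\,(k^{1-\sigma}n^\sigma)^{-2\eta/(1-3\eta)}+o(1).$$
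This tends to zero for small enough $\xi$. The score computed using $S$ depends only on the buckets of $x$, so the passage to the combinatorial prior is unchanged. Theorem 2.2 follows by taking $\eta$ small. ∎

**Comparison with random designs.** Give each test of an item one of three symbols: it contains another defective, which has probability $1-e^{-\nu}$, or it does not and is positive, or it does not and is negative. Let $P_1$ and $P_0$ be the laws of this symbol for a defective and a non-defective item.

The threshold of [6, Sec. 1.3] is an infimum of values $ck\ln(n/k)$ over certain pairs $(c,\nu)$. By their definition, these pairs satisfy $c\ge1/I(\nu)$, and every law $Q$ on the three symbols satisfies
$$c\nu(1-\theta)D(Q\|P_1)\ge\theta\qquad\text{or}\qquad c\nu(1-\theta)D(Q\|P_0)\ge1 .$$
Relative entropy is convex in $Q$, and
$$\min_Q\big[(1-\sigma)D(Q\|P_1)+\sigma D(Q\|P_0)\big]=\frac{C(\nu,\sigma)}\nu .$$
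The minimax theorem therefore gives a $\sigma$ with $c(1-\theta)C(\nu,\sigma)\ge(1-\sigma)\theta+\sigma$. This $\sigma$ lies in $(0,1)$, because $C$ vanishes at the endpoints. Hence $T^*_\rho\le(1+o(1))\,ck\ln(n/k)$, as claimed in Section 2.1.

## References

[1] M. Aldridge, O. Johnson and J. Scarlett. Group testing: An information theory perspective. *Found. Trends Commun. Inf. Theory*, 2019.

[2] V. K. Amalladinne, J.-F. Chamberland and K. R. Narayanan. A coded compressed sensing scheme for unsourced multiple access. *IEEE Trans. Inf. Theory*, 2020.

[3] W. H. Bay, E. Price and J. Scarlett. Optimal non-adaptive probabilistic group testing in general sparsity regimes. *Information and Inference*, 2022. arXiv:2006.01325.

[4] J. Chen and J. Scarlett. Exact thresholds for noisy non-adaptive group testing. arXiv:2401.04884, 2024.

[5] A. Coja-Oghlan, O. Gebhard, M. Hahn-Klimroth and P. Loick. Optimal group testing. *COLT*, 2020.

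[6] A. Coja-Oghlan, M. Hahn-Klimroth, L. Hintze, D. Kaaser, L. Krieg, M. Rolvien and O. Scheftelowitsch. Noisy group testing via spatial coupling. arXiv:2402.02895, 2024.

[7] R. Dorfman. The detection of defective members of large populations. *Ann. Math. Statist.*, 1943.

[8] G. D. Forney. *Concatenated Codes*. MIT Press, 1966.

[9] V. Guruswami and H.-P. Wang. Nonadaptive noise-resilient group testing with order-optimal tests and fast-and-reliable decoding. Preprint, 2023.

[10] H. A. Inan, P. Kairouz, M. Wootters and A. Özgür. On the optimality of the Kautz–Singleton construction in probabilistic group testing. *IEEE Trans. Inf. Theory*, 2019.

[11] P. Indyk, H. Q. Ngo and A. Rudra. Efficiently decodable non-adaptive group testing. *SODA*, 2010.

[12] O. Johnson, M. Aldridge and J. Scarlett. Performance of group testing algorithms with near-constant tests per item. *IEEE Trans. Inf. Theory*, 2019.

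[13] J. Justesen. A class of constructive asymptotically good algebraic codes. *IEEE Trans. Inf. Theory*, 1972.

[14] W. Kautz and R. Singleton. Nonrandom binary superimposed codes. *IEEE Trans. Inf. Theory*, 1964.

[15] A. Mazumdar. Nonadaptive group testing with random set of defectives. *IEEE Trans. Inf. Theory*, 2016.

[16] O. Ordentlich and Y. Polyanskiy. Low complexity schemes for the random access Gaussian channel. *ISIT*, 2017.

[17] E. Porat and A. Rothschild. Explicit nonadaptive combinatorial group testing schemes. *IEEE Trans. Inf. Theory*, 2011.

[18] J. Scarlett and V. Cevher. Phase transitions in group testing. *SODA*, 2016.

[19] V. Shoup. New algorithms for finding irreducible polynomials over finite fields. *Math. Comp.*, 1990.

[20] T.-K. Tran and J. Scarlett. Improved constants in the Kautz–Singleton construction for probabilistic group testing. arXiv:2611.25468, 2026.
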